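\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Lem]{Example}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\II}{\mathbb{I}}

\title[Continuity of the entropy of $\alpha$-continued fractions]{A short proof of the continuity of the entropy of $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraaikamp, Schmidt and Steiner proved that the entropy of Nakada's $\alpha$-continued fraction map and the measure of its planar natural extension domain are continuous in $\alpha\in(0,1]$, with product $\pi^2/6$. We give a short proof which does not study the orbits of $\alpha$ and $\alpha-1$ and uses no transfer operators. The measure of the domain is the integral over the unit square of an explicit function bounded by $1/\alpha$, and continuity follows by dominated convergence. The same integral shows that the entropy takes its maximum exactly on $[(3-\sqrt5)/2,(\sqrt5-1)/2]$, and that it has local modulus of continuity $O(\delta\log(1/\delta))$.
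\end{abstract}

\maketitle

\section{Introduction}

In 1977, Nakada, Ito and Tanaka \cite{NIT} realized the natural extension of the Gauss map as a map of the unit square. Four years later, Nakada \cite{N81} placed the Gauss map in a family of interval maps $T_\alpha$, and computed their natural extensions and their entropy $h(T_\alpha)$ for $1/2\le\alpha\le1$. Smaller parameters proved harder. In 2008, Luzzi and Marmi \cite{LM} found numerically that the entropy varies in an intricate way, and conjectured that it is inversely proportional to the measure of the planar domain $\Omega_\alpha$. In the same year, Nakada and Natsui \cite{NN08} proved that the entropy rises and falls infinitely often, using intervals of parameters on which the orbits of $\alpha$ and $\alpha-1$ meet, or \emph{synchronize}.

The main theorem of Kraaikamp, Schmidt and Steiner \cite{KSS}, published in 2012, is that the entropy and the measure of $\Omega_\alpha$ are continuous on $(0,1]$. They also proved the conjecture of Luzzi and Marmi, and showed that $[g^2,g]$, where $g=(\sqrt5-1)/2$, is a maximal interval of constant entropy. Their proof of continuity classifies the synchronizing intervals, describes the fibers of $\Omega_\alpha$ by formal languages, and estimates the error in approximating $\Omega_\alpha$ by rectangles. Synchronization is also the basis of the later work \cite{CKS} on other families of maps.

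A second proof for the entropy is due to Tiozzo \cite{Tio}. It gives local H\"older continuity for every exponent below $1/2$, through a locally uniform Lasota--Yorke inequality and the perturbation theorem of Keller and Liverani. Building on this, Carminati and Tiozzo \cite{CT13} determined all intervals of constancy. In 2022, Nakada \cite{N22} used geodesic continued fractions to show that $h(T_\alpha)<h(T_{1/2})$ for $\alpha<g^2$.

The work closest to ours is that of Dajani, Kraaikamp and Sanderson \cite{DKS}. In 2025, they obtained a natural extension of each $T_\alpha$ by inducing the natural extension of the Farey map. Their inducing region is defined by the parity of the time since the last visit of a Gauss orbit to $[0,\alpha)$. The purpose of this note is to show that this parity condition, without any knowledge of the shape of the set it defines, is enough to prove continuity and to locate the maximum.

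\subsection*{Our approach}
A $T_\alpha$-orbit moves along the corresponding Gauss orbit by a simple rule. At a point $x<\alpha$, it advances one place, in one step. At a point $x\ge\alpha$, it advances two places, in $\lfloor1/x\rfloor\le1/\alpha$ steps. Hence it stops at a given place exactly when the most recent earlier point below $\alpha$ lies an odd number of places back. The measure of $\Omega_\alpha$ is the integral of the number of steps taken from such stops. For almost every orbit this number is decided by finitely many strict inequalities, and these survive a small change of $\alpha$.

Several ingredients are borrowed. The set $V_\alpha$ below is the parity set of \cite{DKS}, and our tower over it is a version of their region. The rule just described is a form of the known conversions between $\alpha$-expansions and regular ones; see \cite{Kra}, \cite[Section~4]{KSS} and \cite{dJK}. The use of Abramov's formula follows \cite{KSS}. What we add is a direct identification of the tower with the closed set $\Omega_\alpha$, and the arguments of Sections~\ref{s:cont} and~\ref{s:const}. No earlier result on $T_\alpha$ with $\alpha<1$ is used in the proofs.

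\subsection*{Outline}
Section~\ref{s:not} fixes notation and lists the classical facts that we assume, and Section~\ref{s:res} states the results. The rule above is proved in Section~\ref{s:rel} and turned into a natural extension in Section~\ref{s:nat}. Continuity is proved in Section~\ref{s:cont} and constancy in Section~\ref{s:const}. Two questions close the paper.

\section{Basic Notions and Notation}\label{s:not}

\subsection*{Interval maps, planar maps, invariant measure}
Let $\alpha\in(0,1]$ and $\II_\alpha:=[\alpha-1,\alpha]$. For nonzero $x\in\II_\alpha$ and $y\in[0,1]$, let $\varepsilon(x)$ be the sign of $x$ and put
\[
d_\alpha(x):=\Big\lfloor\frac1{|x|}+1-\alpha\Big\rfloor,\quad
T_\alpha(x):=\frac1{|x|}-d_\alpha(x),\quad
\cT_\alpha(x,y):=\Big(T_\alpha(x),\frac1{d_\alpha(x)+\varepsilon(x)y}\Big).
\]
Put also $T_\alpha(0):=0$ and $\cT_\alpha(0,y):=(0,0)$. We have $d_\alpha(x)\ge1$, and $d_\alpha(x)\ge2$ when $x<0$, so $\cT_\alpha$ maps $\II_\alpha\times[0,1]$ into itself. As in \cite{KSS}, let
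\[
\Omega_\alpha:=\overline{\{\cT_\alpha^n(x,0)\mid x\in[\alpha-1,\alpha),\ n\ge0\}},
\qquad d\mu:=\frac{dx\,dy}{(1+xy)^2}.
\]
Computing Jacobians shows that $\mu$ is preserved by the maps
\begin{equation}\label{e:pres}
(x,y)\mapsto\Big(x-1,\frac y{1+y}\Big)\qquad\text{and}\qquad
(x,y)\mapsto\Big(\frac x{1-jx},\,y+j\Big).
\end{equation}
Note that $\mu([0,t]\times[0,1])=\log(1+t)$. We write $A\doteq B$ if the sets $A$ and $B$ differ by a null set.

\subsection*{Regular continued fractions}
Let $G:=T_1$ be the Gauss map, $\cG:=\cT_1$ and $a(x):=\lfloor1/x\rfloor$. In terms of regular continued fraction (RCF) expansions,
\[
\cG\big([0;a_1,a_2,\dots],[0;b_1,b_2,\dots]\big)=\big([0;a_2,a_3,\dots],[0;a_1,b_1,b_2,\dots]\big).
\]
Thus $\cG$ is a bijection of $Q:=((0,1)\setminus\mathbb Q)^2$. For $z=(x,y)\in Q$ and $n\in\mathbb Z$, we denote the first coordinate of $\cG^nz$ by $x_n$.

\subsection*{Facts from ergodic theory}
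Entropy always refers to the normalized measure. We use the following three classical facts.
\begin{itemize}
\item[(A)] The map $\cG$ preserves $\mu$ on $Q$ and is ergodic, and $h(\cG)\,\mu(Q)=\pi^2/6$; see \cite{NIT,N81}.
\item[(B)] Let $S$ be an invertible measure preserving map of a standard finite measure space $(X,m)$, and let $A\subset X$ satisfy $\bigcup_{n\ge0}S^nA\doteq X$. The first return map $S_A$ is invertible and preserves $m$ on $A$. It is ergodic if and only if $S$ is, and then $h(S_A)\,m(A)=h(S)\,m(X)$; see \cite{Kak,Abr}.
\item[(C)] A system has the same entropy as its natural extension \cite{Roh}. Here an invertible system $S$, with a factor map $\pi$ onto the given system, is a \emph{natural extension} if the maps $\pi\circ S^{-n}$, $n\ge0$, generate its $\sigma$-algebra up to null sets.
\end{itemize}

\section{Results}\label{s:res}

Our first three statements are Theorems~1--3 of \cite{KSS}. The first two are proved in Section~\ref{s:nat}.

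\begin{Thm}\label{t:nat}
For each $\alpha\in(0,1]$, we have $0<\mu(\Omega_\alpha)<\infty$. Let $\mu_\alpha$ be the normalized restriction of $\mu$ to $\Omega_\alpha$, and $\nu_\alpha$ its projection to $\II_\alpha$. With the Borel $\sigma$-algebras, $(\Omega_\alpha,\cT_\alpha,\mu_\alpha)$ is a natural extension of $(\II_\alpha,T_\alpha,\nu_\alpha)$.
\end{Thm}

We will also see that $\nu_\alpha$ is ergodic and equivalent to Lebesgue measure. It is therefore the only absolutely continuous invariant probability measure of $T_\alpha$, and $h(T_\alpha)$ denotes its entropy.

\begin{Thm}\label{t:prod}
The identity $h(T_\alpha)\,\mu(\Omega_\alpha)=\pi^2/6$ holds throughout $(0,1]$.
\end{Thm}

The main result is proved in Section~\ref{s:cont}, where we also give a quantitative version.

\begin{Thm}\label{t:cont}
Both $\mu(\Omega_\alpha)$ and $h(T_\alpha)$ depend continuously on $\alpha\in(0,1]$.
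\end{Thm}

The next theorem, proved in Section~\ref{s:const}, contains Theorem~4 of \cite{KSS}, the maximality of the interval $[g^2,g]$, and the inequality of \cite{N22}.

\begin{Thm}\label{t:const}
We have $\mu(\Omega_\alpha)=\log(1+\alpha)$ for $g<\alpha\le1$, $\mu(\Omega_\alpha)=\log(1+g)$ for $g^2\le\alpha\le g$, and $\mu(\Omega_\alpha)>\log(1+g)$ for $0<\alpha<g^2$.
\end{Thm}

All four come from one description of $\Omega_\alpha$. For $z\in Q$, let
\[
k_\alpha(z):=\inf\{k\ge1\mid x_{-k}<\alpha\},
\]
which is finite almost everywhere by (A). Define
\[
V_\alpha:=\{z\in Q\mid k_\alpha(z)\text{ is finite and odd}\},\qquad
w_\alpha(x):=\begin{cases}1&\text{if }x<\alpha,\\ a(x)&\text{if }x\ge\alpha.\end{cases}
\]
Note that $1\le w_\alpha\le1/\alpha$. Let $R:=[0,\alpha)\times[0,1]$ and, for integers $0\le j<1/\alpha-1$, let
\[
R_j:=\Big[\alpha,\frac1{j+1}\Big]\times[0,1],\qquad
\psi_j(x,y):=\Big(\frac x{1-jx}-1,\ \frac{y+j}{y+j+1}\Big).
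\]

\begin{Thm}\label{t:shape}
For each $\alpha\in(0,1]$, we have
\begin{equation}\label{e:shape}
\Omega_\alpha\doteq(V_\alpha\cap R)\ \cup\bigcup_{0\le j<1/\alpha-1}\psi_j(V_\alpha\cap R_j).
\end{equation}
The union is disjoint, and
\begin{equation}\label{e:mass}
\mu(\Omega_\alpha)=\int_{V_\alpha}w_\alpha(x)\,d\mu.
\end{equation}
\end{Thm}

This is proved in Section~\ref{s:nat}. The classification of synchronizing intervals and the related structural results in \cite[Theorems~5--8]{KSS} are neither used nor reproved here.

\section{Relation between $\alpha$-orbits and RCF orbits}\label{s:rel}

Fix $\alpha\in(0,1]$. For $x\in[0,1)$, define
\[
\iota(x,y):=\begin{cases}(x,y)&\text{if }x<\alpha,\\[.5ex] \big(x-1,\frac y{1+y}\big)&\text{if }x\ge\alpha,\end{cases}
\qquad
F(x,y):=\begin{cases}\cG(x,y)&\text{if }x<\alpha,\\[.5ex] \cG^2(x,y)&\text{if }x\ge\alpha.\end{cases}
\]
In the definition of $\iota$ we allow all $y\ge0$.

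\begin{Lem}\label{l:step}
Let $x\in(0,1)$ with $Gx\ne0$, and let $y\in[0,1]$. Then
\[
\cT_\alpha^{w_\alpha(x)}\iota(x,y)=\iota F(x,y).
\]
If $x\ge\alpha$, then moreover $\cT_\alpha^j\iota(x,y)=\psi_j(x,y)$ for $0\le j<a(x)$.
\end{Lem}

\begin{proof}
Let $u\in\II_\alpha$ satisfy $1/|u|=b+t$ with $b\in\mathbb Z$ and $t\in[0,1)$. Then $d_\alpha(u)$ equals $b$ if $t<\alpha$, and $b+1$ otherwise. In both cases,
\begin{equation}\label{e:one}
\cT_\alpha(u,v)=\iota\Big(t,\frac1{b+\varepsilon(u)v}\Big)
\end{equation}
whenever $b+\varepsilon(u)v>0$. Taking $(u,v)=(x,y)$ proves the lemma for $x<\alpha$.

Now let $x\ge\alpha$, $a=a(x)$ and $t_j:=x/(1-jx)=1/(a-j+Gx)$. Then
\[
\alpha\le t_0<\dots<t_{a-1}<1<t_a=1/Gx.
\]
For $0\le j<a$, the point $(u,v):=\iota(t_j,y+j)=\psi_j(x,y)$ satisfies $u<0$, $1/|u|=1+t_{j+1}$ and $1-v=1/(y+j+1)$. With $c=\lfloor t_{j+1}\rfloor$, equation \eqref{e:one} gives
\[
\cT_\alpha\,\iota(t_j,y+j)=\iota\bigg(t_{j+1}-c,\ \frac1{c+\frac1{y+j+1}}\bigg).
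\]
If $j<a-1$, then $c=0$ and the right side is $\iota(t_{j+1},y+j+1)$. If $j=a-1$, then $c=a(Gx)$ and the right side is $\iota\,\cG^2(x,y)$.
\end{proof}

The \emph{stops} of $x\in[0,1)$ are the integers $0=n_0<n_1<\cdots$, where $n_{i+1}=n_i+1$ if $G^{n_i}x<\alpha$ and $n_{i+1}=n_i+2$ otherwise. Thus $F^i(x,y)=\cG^{n_i}(x,y)$.

\begin{Lem}\label{l:parity}
Let $0\le m<n$. Suppose that $G^mx<\alpha$ and that $G^ix\ge\alpha$ for $m<i<n$. Then $n$ is a stop of $x$ if and only if $n-m$ is odd.
\end{Lem}

\begin{proof}
If $m$ is a stop, then the next stop is $m+1$. If it is not, then $m+1$ is again a stop, since stops are at most $2$ apart. From $m+1$ on, the stops increase by $2$ until they reach or pass $n$.
\end{proof}

Although we will not need it, these lemmas already show that synchronization occurs on an open dense set of parameters. This was conjectured in \cite{NN08} and proved in \cite{CT12,KSS}.

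\begin{Cor}
The $T_\alpha$-orbits of $\alpha-1$ and $\alpha$ meet for all $\alpha$ in an open subset of $(0,1)$ of full Lebesgue measure.
\end{Cor}

\begin{proof}
Suppose that $G^m\alpha<\alpha$ and $G^{m+1}\alpha\ne0$ for some $m\ge1$. This condition is open, and holds for almost all $\alpha$ by (A). The numbers $\alpha-1$ and $T_\alpha(\alpha)$ are the first coordinates of $\iota(\alpha,0)$ and $\iota(G\alpha,0)$. By Lemma~\ref{l:parity}, $m+1$ is a stop of $\alpha$ and $m$ is a stop of $G\alpha$. By Lemma~\ref{l:step}, both orbits contain the first coordinate of $\iota(G^{m+1}\alpha,0)$.
\end{proof}

\section{The natural extension and its entropy}\label{s:nat}

We keep $\alpha$ fixed, and put $J_\alpha:=V_\alpha\cap\{x\ge\alpha\}$.

\begin{Lem}\label{l:return}
We have $Q\setminus V_\alpha\doteq\cG J_\alpha$, and $F$ is the first return map of $\cG$ to $V_\alpha$. Moreover, $V_\alpha$ contains $Q\cap\{y<1/N\}$, where $N=\lceil1/\alpha\rceil$.
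\end{Lem}

\begin{proof}
Let $k_\alpha(z)$ be finite. Then $k_\alpha(\cG z)$ equals $1$ if $x<\alpha$, and $k_\alpha(z)+1$ otherwise. Hence $\cG z\notin V_\alpha$ if and only if $z\in J_\alpha$. In that case $\cG z\notin J_\alpha$, so $\cG^2z\in V_\alpha$. This proves the first two claims. If $y<1/N$, then $x_{-1}=1/(a(y)+x)<1/N\le\alpha$, so $k_\alpha(z)=1$.
\end{proof}

\begin{Lem}\label{l:closure}
Let $O:=\{F^i(\xi,0)\mid\xi\in(0,1)\setminus\mathbb Q,\ i\ge0\}$. Then $\overline O\doteq V_\alpha$.
\end{Lem}

\begin{proof}
As $\xi=[0;a_1,a_2,\dots]$ and $n\ge0$ vary, the points
\[
\cG^n(\xi,0)=\big(G^n\xi,\,[0;a_n,\dots,a_1]\big)
\]
form a dense subset of $[0,1]^2$. The set $O$ is obtained by requiring $n$ to be a stop of $\xi$.

For almost every $z=(x,y)\in Q$, the number $k=k_\alpha(z)$ is finite and none of $x_{-1},\dots,x_{-k}$ equals $\alpha$. Fix such a $z$, and let $\cG^n(\xi,0)$ be sufficiently close to it. As $y$ is irrational, this forces $n\ge k$, and forces $a_n,\dots,a_{n-k+1}$ to be the first $k$ partial quotients of $y$. For $1\le i\le k$, the numbers $G^{n-i}\xi$ and $x_{-i}$ are then the images of $G^n\xi$ and $x$ under the same inverse branch of $G^i$. They are therefore close, and lie on the same side of $\alpha$. By Lemma~\ref{l:parity} with $m=n-k$, the integer $n$ is a stop of $\xi$ if and only if $k$ is odd.

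So, in some neighborhood of $z$, the set $O$ is dense if $z\in V_\alpha$ and has no points if $z\notin V_\alpha$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:shape}}]
We first check that rational starting points can be omitted in the definition of $\Omega_\alpha$. Let $u\in[\alpha-1,\alpha)$ be rational and $n\ge0$. If $T_\alpha^iu=0$ for some $i<n$, then $\cT_\alpha^n(u,0)=(0,0)$, which is a limit of irrational starting points. Otherwise $u,T_\alpha u,\dots,T_\alpha^nu$ have strictly decreasing denominators, so at most one of them equals $\alpha-1$. Move $u$ slightly, while applying the same $n$ branches. For at least one of the two directions, all $n+1$ points stay in $[\alpha-1,\alpha)$, so that these branches are still the ones used by $T_\alpha$. Hence $\cT_\alpha^n(u,0)$ is a limit of points $\cT_\alpha^n(u',0)$ with $u'$ irrational.

The irrational starting points are the $\iota(\xi,0)$ with $\xi\in(0,1)\setminus\mathbb Q$. Since $j<a(x)$ is equivalent to $x\le1/(j+1)$, Lemma~\ref{l:step} shows that the union of their orbits is
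\[
(O\cap R)\ \cup\bigcup_{0\le j<1/\alpha-1}\psi_j(O\cap R_j).
\]
This union is finite, and $\psi_j$ is a diffeomorphism of the compact rectangle $R_j$ onto its image. The sets $\overline{O\cap R_j}$ and $\overline O\cap R_j$ can differ only on the boundary of $R_j$, and likewise for $R$. Taking closures and applying Lemma~\ref{l:closure} thus gives \eqref{e:shape}.

The pieces are disjoint, because $V_\alpha\cap R$ lies in $\{x>0\}$, while $\psi_j(V_\alpha\cap R_j)$ lies in $\{x<0,\ \frac j{j+1}<y<\frac{j+1}{j+2}\}$. Each $\psi_j$ preserves $\mu$, being a composition of the maps \eqref{e:pres}. Finally, a point $(x,y)\in V_\alpha$ belongs to exactly $w_\alpha(x)$ of the rectangles $R,R_0,R_1,\dots$, which gives \eqref{e:mass}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{t:nat} and~\ref{t:prod}}]
By \eqref{e:mass} and Lemma~\ref{l:return}, we have $0<\mu(\Omega_\alpha)<\infty$. Consider the tower
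\[
\{(z,j)\mid z=(x,y)\in V_\alpha,\ 0\le j<w_\alpha(x)\},
\]
with the measure $\mu$ on each floor. The tower map sends $(z,j)$ to $(z,j+1)$ if $j+1<w_\alpha(x)$, and to $(Fz,0)$ otherwise. Up to null sets it is invertible and measure preserving, since $F$ is. By Theorem~\ref{t:shape} and Lemma~\ref{l:step}, the map $(z,j)\mapsto\cT_\alpha^j\iota(z)$ is an isomorphism from this system to $(\Omega_\alpha,\cT_\alpha,\mu)$. In particular, $\nu_\alpha$ is $T_\alpha$-invariant.

Now $F$ is a first return map both of the tower map and of $\cG$. Applying (B) twice, and then (A), we find that $\cT_\alpha$ is ergodic and that
\begin{equation}\label{e:abr}
h(\cT_\alpha)\,\mu(\Omega_\alpha)=h(F)\,\mu(V_\alpha)=h(\cG)\,\mu(Q)=\pi^2/6.
\end{equation}
By Lemma~\ref{l:return}, $\iota(V_\alpha)$ contains almost all of $\II_\alpha\times[0,\frac1{N+1}]$. So $\nu_\alpha$ is equivalent to Lebesgue measure, as well as ergodic.

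It remains to recover the second coordinate from the past of the first. Write $(u_n,v_n):=\cT_\alpha^{-n}(u_0,v_0)$ and $f_n(t):=1/(d_\alpha(u_n)+\varepsilon(u_n)t)$. For $n\ge1$, the function $f_n$ maps $[0,1]$ into itself and $v_n$ to $v_{n-1}$, and
\[
|v_{n-1}-f_n(t)|=v_{n-1}\,f_n(t)\,|v_n-t|\le v_{n-1}\,|v_n-t|\qquad(0\le t\le1).
\]
By induction, $|v_0-f_1\circ\dots\circ f_n(0)|\le v_0v_1\cdots v_n$. By ergodicity, almost every point has $v_n\le1/2$ for infinitely many $n$, so this product tends to $0$. Thus $v_0$ is almost everywhere a measurable function of $u_1,u_2,\dots$, which proves Theorem~\ref{t:nat}. Theorem~\ref{t:prod} follows from \eqref{e:abr} and (C).
\end{proof}

\section{Continuity of the entropy and of the measure of the domain}\label{s:cont}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:cont}}]
Fix $\alpha\in(0,1]$. For almost every $z\in Q$, the number $k=k_\alpha(z)$ is finite and none of $x_0,x_{-1},\dots,x_{-k}$ equals $\alpha$. For such a $z$, and all $\beta\in(0,1]$ close enough to $\alpha$, we have $k_\beta(z)=k_\alpha(z)$ and $w_\beta(x)=w_\alpha(x)$. Thus $\mathbf 1_{V_\beta}w_\beta\to\mathbf 1_{V_\alpha}w_\alpha$ almost everywhere as $\beta\to\alpha$. These functions are bounded by $2/\alpha$ once $\beta\ge\alpha/2$. By \eqref{e:mass} and dominated convergence, $\mu(\Omega_\beta)\to\mu(\Omega_\alpha)$. Theorem~\ref{t:prod} then gives $h(T_\beta)\to h(T_\alpha)$.
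\end{proof}

Measuring the set on which the two integrands differ gives more.

\begin{Prop}\label{p:modulus}
Let $N\ge2$ be an integer. The function $\alpha\mapsto\mu(\Omega_\alpha)$ is absolutely continuous on $[1/N,1]$. For $1/N\le\alpha<\beta\le1$ and $\delta=\beta-\alpha$, we have
\[
|\mu(\Omega_\beta)-\mu(\Omega_\alpha)|\le2N^2\delta\,\big(2+\log(1/\delta)\big).
\]
\end{Prop}

\begin{proof}
Let $\lambda$ denote Lebesgue measure, and put
\[
r(x):=\inf\{n\ge1\mid G^nx<1/N\},\qquad E_m:=\{x\in[\alpha,\beta)\mid r(x)>m\}.
\]
Suppose that $\mathbf 1_{V_\alpha}w_\alpha$ and $\mathbf 1_{V_\beta}w_\beta$ differ at $z$. Then $x\in[\alpha,\beta)=E_0$, or $n:=k_\beta(z)<k_\alpha(z)$. In the second case $x_{-n}\in[\alpha,\beta)$ and $x_{-i}\ge\beta$ for $0<i<n$, so $z\in\cG^n(E_{n-1}\times[0,1])$. Both integrands take values in $[0,N]$, and $\mu(E_m\times[0,1])\le\lambda(E_m)$. Therefore
\begin{equation}\label{e:ac}
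|\mu(\Omega_\beta)-\mu(\Omega_\alpha)|\le2N\sum_{m\ge0}\lambda(E_m)=2N\int_\alpha^\beta r(x)\,dx.
\end{equation}

On an RCF cylinder of rank $m\ge1$, the inverse of $G^m$ is $t\mapsto(p_m+p_{m-1}t)/(q_m+q_{m-1}t)$, where the $p_i/q_i$ are the convergents. The proportion of this cylinder on which $G^mx<t$ is thus $t(q_m+q_{m-1})/(q_m+q_{m-1}t)\ge t$. Up to rational points, $\{r>m-1\}$ is a union of cylinders of rank $m$. Taking $t=1/N$, we get $\lambda\{r>m\}\le(1-1/N)^m$ by induction. Hence $r$ is integrable, and \eqref{e:ac} gives absolute continuity. With $M=\lceil N\log(1/\delta)\rceil$, we also obtain
\[
\sum_{m\ge0}\lambda(E_m)\le M\delta+N(1-1/N)^M\le(M+N)\,\delta\le N\delta\,\big(2+\log(1/\delta)\big).\qedhere
\]
\end{proof}

By Theorem~\ref{t:prod}, the entropy is also locally absolutely continuous on $(0,1]$, with local modulus of continuity $O(\delta\log(1/\delta))$. In particular, the local H\"older continuity proved in \cite{Tio} holds for every exponent below $1$.

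\section{Constancy and maximality of the entropy on $[g^2,g]$}\label{s:const}

We use the identities $1/g=1+g$ and $1/g^2=2+g$.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:const}}]
Equation \eqref{e:mass} can be written as
\begin{equation}\label{e:mass2}
\mu(\Omega_\alpha)=\mu(V_\alpha)+\int_{J_\alpha}(a(x)-1)\,d\mu.
\end{equation}
Let first $\alpha>g$. If $z\in Q$ and $x\ge\alpha$, then $a(x)=1$ and $x_{-1}\le1/(1+\alpha)<\alpha$. So $J_\alpha=Q\cap\{x\ge\alpha\}$, and the integral vanishes. By Lemma~\ref{l:return}, $\mu(\Omega_\alpha)=\mu(Q)-\mu(J_\alpha)=\log(1+\alpha)$.

Let now $\alpha\le g$, so that $V_\alpha\cap\{x>g\}\subset J_\alpha$. We split the strip $Q\cap\{x<g\}$ into its parts in $V_\alpha$ and in $\cG J_\alpha$. By Lemma~\ref{l:return} and the invariance of $\mu$, this gives
\[
\log(1+g)=\mu(V_\alpha)-\mu(J_\alpha\cap\{x>g\})+\mu(J_\alpha\cap\{Gx<g\}).
\]
Subtract this from \eqref{e:mass2}. Since $a(x)-\mathbf 1_{\{Gx<g\}}=\lfloor1/x-g\rfloor$, we obtain
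\begin{equation}\label{e:excess}
\mu(\Omega_\alpha)-\log(1+g)=\int_{J_\alpha}\Big(\Big\lfloor\frac1x-g\Big\rfloor-1+\mathbf 1_{\{x>g\}}\Big)\,d\mu.
\end{equation}
The number $\lfloor1/x-g\rfloor$ is $0$ on $(g,1)$, is $1$ on $(g^2,g)$, and is at least $2$ on $(0,g^2)$. So the integrand vanishes for $x>g^2$ and is at least $1$ for $x<g^2$. If $\alpha\ge g^2$, the integral is therefore zero. If $\alpha<g^2$, it is positive, because $J_\alpha$ contains almost all of $(\alpha,g^2)\times(0,1/\lceil1/\alpha\rceil)$ by Lemma~\ref{l:return}.
\end{proof}

\section{Open questions}

The argument leaves two natural problems.

\begin{itemize}
\item Decide whether the order $\delta\log(1/\delta)$ in Proposition~\ref{p:modulus} is optimal for $N\ge3$.
\item Find an analogue of Lemma~\ref{l:parity} for the families of \cite{CKS}, and with it a proof of continuity that avoids synchronization.
\end{itemize}

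\begin{thebibliography}{DKS25}

\bibitem[Abr59]{Abr}
L.~M. Abramov, \emph{The entropy of a derived automorphism}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 647--650.

\bibitem[CKS23]{CKS}
K.~Calta, C.~Kraaikamp, and T.~A. Schmidt, \emph{Continuity of entropy for all $\alpha$-deformations of an infinite class of continued fraction transformations}, arXiv:2303.09708.

\bibitem[CT12]{CT12}
C.~Carminati and G.~Tiozzo, \emph{A canonical thickening of $\mathbb Q$ and the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1249--1269.

\bibitem[CT13]{CT13}
C.~Carminati and G.~Tiozzo, \emph{Tuning and plateaux for the entropy of $\alpha$-continued fractions}, Nonlinearity \textbf{26} (2013), 1049--1070.

\bibitem[DKS25]{DKS}
K.~Dajani, C.~Kraaikamp, and S.~Sanderson, \emph{Inducing contractions of the mother of all continued fractions}, arXiv:2504.02350.

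\bibitem[dJK17]{dJK}
J.~de Jonge and C.~Kraaikamp, \emph{Natural extensions for Nakada's $\alpha$-expansions: descending from $1$ to $g^2$}, arXiv:1707.09321.

\bibitem[Kak43]{Kak}
S.~Kakutani, \emph{Induced measure preserving transformations}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 635--641.

\bibitem[Kra91]{Kra}
C.~Kraaikamp, \emph{A new class of continued fraction expansions}, Acta Arith. \textbf{57} (1991), 1--39.

\bibitem[KSS12]{KSS}
C.~Kraaikamp, T.~A. Schmidt, and W.~Steiner, \emph{Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity \textbf{25} (2012), 2207--2243; arXiv:1011.4283.

\bibitem[LM08]{LM}
L.~Luzzi and S.~Marmi, \emph{On the entropy of Japanese continued fractions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 673--711.

\bibitem[Nak81]{N81}
H.~Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. \textbf{4} (1981), 399--426.

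\bibitem[Nak22]{N22}
H.~Nakada, \emph{An entropy problem of the $\alpha$-continued fraction maps}, Osaka J. Math. \textbf{59} (2022), 453--464.

\bibitem[NIT77]{NIT}
H.~Nakada, S.~Ito, and S.~Tanaka, \emph{On the invariant measure for the transformations associated with some real continued-fractions}, Keio Engrg. Rep. \textbf{30} (1977), 159--175.

\bibitem[NN08]{NN08}
H.~Nakada and R.~Natsui, \emph{The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity \textbf{21} (2008), 1207--1225.

\bibitem[Roh61]{Roh}
V.~A. Rohlin, \emph{Exact endomorphisms of a Lebesgue space}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 499--530.

\bibitem[Tio14]{Tio}
G.~Tiozzo, \emph{The entropy of Nakada's $\alpha$-continued fractions: analytical results}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 1009--1037.

\end{thebibliography}
\end{document}
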